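\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ram}{\mathsf{Ram}\,}
\newcommand{\Unc}{\mathsf{Unc}\,}

\begin{document}

\title[Q.E. for the reals with Ramsey quantifiers]{Quantifier elimination for the reals with\\ Ramsey quantifiers in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cowles showed that the theory of the real field remains decidable when one adds quantifiers asserting the existence of an infinite homogeneous set of numbers, and Rapp did the same for uncountable sets. We show that both kinds of quantifier can be effectively eliminated for sets of points in any dimension, over the real field and over its expansion by the powers of two. Thus one can decide whether a semialgebraic hypergraph has an infinite clique, and whether it has an uncountable one. Over the real field, and for fixed arity, a quantifier of the first kind can be eliminated in time $2^{n^{O(1)}}$, and the infinite clique problem for quantifier-free formulas is $\exists\R$-complete.
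\end{abstract}

\maketitle

\section{Introduction}
\label{introduction:section}

Let $\ph(x_1,\ldots,x_k)$ be a formula in the language of ordered fields, where each $x_i$ is a tuple of $d$ variables and other free variables may occur as parameters. Interpreting $\ph$ in the reals, form the following two assertions:
\begin{itemize}
\item $\Ram x_1 \ldots x_k \, \ph$: there is an infinite sequence $a_1, a_2, \ldots$ of distinct points of $\R^d$ such that $\ph(a_{i_1},\ldots,a_{i_k})$ holds whenever $i_1 < \cdots < i_k$.
\item $\Unc x_1 \ldots x_k \, \ph$: there is an uncountable $X \subseteq \R^d$ such that $\ph$ holds of every $k$-tuple of distinct points of $X$.
\end{itemize}
Such quantifiers go back to Magidor and Malitz \cite{MM}; we call the first a \emph{Ramsey quantifier}. When $\ph$ defines a hypergraph, they say that it has an infinite clique and an uncountable clique, respectively. The first can also express that a transitive relation is not well-founded, which accounts for its role in termination proofs. It cannot be evaluated by asking for long finite sequences. As Bukh and Matou\v{s}ek \cite{BM} observe, $0 < x_1 \land x_1 + 1 \leq x_2 \leq 2x_1$ holds along sequences of every finite length, but along no infinite one.

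Does Tarski's theorem survive the addition of these quantifiers? For $d = 1$, decidability was proved by Cowles \cite{Cowles} for infinite homogeneous sets and by Rapp \cite{Rapp} for uncountable ones. Schmerl and Simpson \cite{SS} obtained the analogue for Presburger arithmetic. The real field has no definable pairing function, so these results do not reach $d > 1$, where two cases are known. Bukh and Matou\v{s}ek \cite{BM} decide the existence of an infinite sequence when $\ph$ is a conjunction of polynomial equations, and point out that the compactness principle they use fails for inequalities. Bergstr\"a{\ss}er, Ganardi, Lin, and Zetzsche \cite{BGLZ} eliminate the Ramsey quantifier with $k = 2$ in linear arithmetic over the integers and the reals. To our knowledge the general case has remained open for both quantifiers.

We give a positive answer for all $d$ and $k$. It holds also in the presence of a predicate for $2^\Z$, a setting that contains both the real field and, through the exponents, Presburger arithmetic. Over the real field, a Ramsey quantifier of fixed arity can be eliminated in singly exponential time, like an ordinary block of quantifiers. Deciding $\Ram x_1 \ldots x_k \, \ph$ for quantifier-free $\ph$ is polynomial-time equivalent to deciding the existential theory of the reals.

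The method resembles Avigad and Yin's elimination procedure for the reals with the powers of two \cite{AY}. Their argument rests on a dichotomy. Either the value of a polynomial has the size of its largest term, and can be rounded by inspecting that term, or two terms nearly cancel, and this yields a relation that simplifies the polynomial. We look for dominant terms along an infinite sequence of points, and round them as they do. Each cancellation is absorbed by a linear change of basis, and after finitely many changes every polynomial under consideration has a dominant term. The basis is described by finitely many real numbers, over which a first-order formula can quantify.

Other ingredients also have antecedents. For the pure field, Proposition~\ref{gauge:prop} is an explicit form of the definability of types over $\R$ \cite{MS} and of the definability of families of such types \cite{CHY}. Those results offer another route to eliminating $\mathsf{Ram}$ in that case, without our bounds. Orthonormal frames are attached to sequences in a similar way in \cite{GMS}. The passage from uncountable to perfect cliques in $G_\delta$ hypergraphs is known \cite{Kubis}. The complexity analysis borrows the idea of generic test points from \cite{HS,Koiran}, and that of simulating an infinite number by repeated squaring from \cite{BC}.

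Section~\ref{first:section} states the main theorem and reduces the elimination of $\mathsf{Ram}$ to the construction of certain definable families of sets, which we call gauges. Section~\ref{reasoning:section} constructs them. Section~\ref{uncountable:section} combines them with a Baire category argument to eliminate $\mathsf{Unc}$, and Section~\ref{complexity:section} proves the complexity bounds.

\section{The first reduction}
\label{first:section}

Let $\mathcal R$ be the ordered field of real numbers. Let $\mathcal R_2$ be its expansion by a function $\lambda$ and predicates $D_1, D_2, \ldots$, where
\begin{itemize}
\item $\lambda(u) = 0$ for $u \leq 0$;
\item $\lambda(u)$ is the largest element of $2^\Z$ not exceeding $u$, for $u > 0$;
\item $D_n(u)$ holds if and only if $u \in 2^{n\Z}$.
\end{itemize}
Both structures admit effective elimination of first-order quantifiers. For $\mathcal R$ this is Tarski's theorem; for $\mathcal R_2$ it is due to van den Dries \cite{vdD}, with an explicit procedure in \cite{AY}. In both, quantifier-free sentences can be evaluated directly.

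\begin{theorem}
\label{main:thm}
In each of $\mathcal R$ and $\mathcal R_2$, every formula built with first-order quantifiers, $\mathsf{Ram}$, and $\mathsf{Unc}$ is equivalent to a quantifier-free formula that can be computed from it. In particular, the theories of both structures in this logic are decidable.
\end{theorem}

Working from the inside out, it is enough to find first-order equivalents of $\Ram x_1 \ldots x_k \, \ph$ and $\Unc x_1 \ldots x_k \, \ph$ when $\ph$ is first-order. So we fix one of the two structures, and from now on formulas are first-order unless we say otherwise. All our constructions of formulas will be effective. The letters $x$, $y$, $z$, $c$ stand for tuples, $\eps$ and $\delta$ range over positive reals, and $|\cdot|$ is the Euclidean norm.

\begin{definition}
Let $\theta(y,c,\eps)$ be a formula, and write $\Theta(c,\eps) \subseteq \R^d$ for the set of $y$ satisfying it. An ultrafilter $\U$ on $\R^d$ \emph{tends to $c$} if $\Theta(c,\eps) \in \U$ for every $\eps$. We call $\theta$ a \emph{gauge} if
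\begin{enumerate}
\item $\Theta(c,\delta) \subseteq \Theta(c,\eps)$ whenever $\delta < \eps$, and
\item every ultrafilter on $\R^d$ tends to some $c$.
\end{enumerate}
\end{definition}

\begin{definition}
Given a gauge and a formula $\ph(x,y)$, say that $c$ \emph{settles} $\ph(x,\cdot)$ if, for some $\eps$, the truth value of $\ph(x,y)$ is the same for all $y \in \Theta(c,\eps)$. The gauge \emph{decides} $\ph$ if every $c$ settles $\ph(x,\cdot)$ for every $x$. It \emph{almost decides} $\ph$ if, for all ultrafilters $\U$ on the space of $y$ and $\V$ on the space of $x$, the ultrafilter $\U$ tends to some $c$ that settles $\ph(x,\cdot)$ for $\V$-almost all $x$.
\end{definition}

The sets $\Theta(c,\eps)$ may be empty. A gauge that decides $\ph$ also almost decides it; the weaker notion is needed only in Section~\ref{complexity:section}. When $d = 1$, every formula of $\mathcal R$ is decided by the gauge made of the sets
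\[
\{a\}, \quad (a,a+\eps), \quad (a-\eps,a), \quad (1/\eps,\infty), \quad (-\infty,-1/\eps).
\]
In higher dimensions, a sequence can approach its limit with any order of contact to a curve, and our gauges will depend on $\ph$.

Now let $\ph(x_1,\ldots,x_k,z)$ be given. Adding a dummy tuple if necessary, assume $k \geq 2$, and let $\ph_k$ be $\ph \land x_1 \neq x_2$. For $j = k, \ldots, 1$ in turn, suppose $\theta_j(y,c_j,\eps)$ is a gauge that almost decides $\ph_j$, with $x_j$ in the role of $y$ and all other free variables in the role of $x$. Let $\ph_{j-1}$ be
\[
\exists \eps \, \forall x_j \, (\theta_j(x_j,c_j,\eps) \to \ph_j).
\]
Its free variables are among $x_1,\ldots,x_{j-1},z,c_j,\ldots,c_k$.

\begin{lemma}
\label{scheme:lemma}
$\Ram x_1 \ldots x_k \, \ph$ is equivalent to
\begin{equation}
\label{main:eq}
\exists c_1 \ldots c_k \, \Bigl(\ph_0 \land \forall \eps \, \exists y \bigwedge_{j=1}^k \theta_j(y,c_j,\eps)\Bigr).
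\end{equation}
\end{lemma}

\begin{proof}
Fix $z$, and suppose $c_1,\ldots,c_k$ witness (\ref{main:eq}). We choose $a_1, a_2, \ldots$ so that every $j$-tuple with increasing indices satisfies $\ph_j$, for $0 \leq j \leq k$. Given $a_1,\ldots,a_{n-1}$, each increasing $(j-1)$-tuple of these points satisfies $\ph_{j-1}$, and so comes with a value of $\eps$. Take the least of these finitely many values, over all $j$, and choose $a_n$ in $\bigcap_j \Theta_j(c_j,\eps)$. This preserves the requirement. The points are distinct because $\ph_k$ includes $x_1 \neq x_2$.

Conversely, suppose $a_1, a_2, \ldots$ witnesses the Ramsey quantifier, and let $\U$ be a nonprincipal ultrafilter containing the set of these points. Let $\U^j$ be the ultrafilter of those $Y \subseteq (\R^d)^j$ such that, for $\U^{j-1}$-almost all $(x_1,\ldots,x_{j-1})$, we have $(x_1,\ldots,x_j) \in Y$ for $\U$-almost all $x_j$. Here $\U^0$ is the ultrafilter on a single point. Then $\ph_k$ holds $\U^k$-almost everywhere.

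Suppose $c_{j+1},\ldots,c_k$ have been chosen so that $\ph_j$ holds $\U^j$-almost everywhere. Choose $c_j$ such that $\U$ tends to $c_j$, and $c_j$ settles $\ph_j(x_1,\ldots,x_{j-1},\cdot)$ for $\U^{j-1}$-almost all $(x_1,\ldots,x_{j-1})$. For almost all such tuples, this formula is constant on some $\Theta_j(c_j,\eps) \in \U$ and true on some member of $\U$, so it is true throughout $\Theta_j(c_j,\eps)$. Hence $\ph_{j-1}$ holds $\U^{j-1}$-almost everywhere. In the end $\ph_0$ holds, and each $\bigcap_j \Theta_j(c_j,\eps)$ is nonempty because it belongs to $\U$.
\end{proof}

\section{Reasoning about dominant terms}
\label{reasoning:section}

This section supplies the gauges that Lemma~\ref{scheme:lemma} requires.

\begin{proposition}
\label{gauge:prop}
From any formula $\ph(x,y)$ one can compute a gauge that decides it.
\end{proposition}

Say that a gauge $\theta'$ \emph{refines} $\theta$ if its parameters include those of $\theta$ and $\theta'$ implies $\theta$. The conjunction of two gauges with disjoint parameters is a gauge refining both. The \emph{trivial gauge} is the formula that is always true. Given a value of $c$, we say that something holds \emph{eventually} if it holds for all $y \in \Theta(c,\eps)$ once $\eps$ is small enough.

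The first lemma shows that a refinement can dispose of all cancellation among finitely many functions.

\begin{lemma}
\label{frame:lemma}
Let $\theta(y,c,\eps)$ be a gauge, and let $v(y,c)$ be a definable function with values in $\R^m$. There are a refinement $\theta'(y,c',\eps)$ and definable functions $f_1(y,c'), \ldots, f_m(y,c')$ such that, for every $c'$ and every $a \in \R^m$, one of the following holds:
\begin{itemize}
\item eventually $a \cdot v = 0$;
\item for some $b$ and some real $\alpha \neq 0$, eventually $f_b > 0$ and $\frac12 < \frac{a \cdot v}{\alpha f_b} < 2$.
\end{itemize}
In particular, the sign of $a \cdot v$ is eventually constant.
\end{lemma}

\begin{proof}
Let $c' = (c,s,e_1,\ldots,e_m)$ and $f_b = e_b \cdot v$. Let $\theta'$ say that $\theta$ holds, that $s \in \{0,\ldots,m\}$, that $e_1,\ldots,e_m$ is an orthonormal basis of $\R^m$, and that
\[
f_b > 0 \ \ (b \leq s), \qquad f_{b+1} < \eps f_b \ \ (b < s), \qquad f_b = 0 \ \ (b > s).
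\]
Wherever $\theta'$ holds, we have
\begin{equation}
\label{expansion:eq}
a \cdot v = \sum_{b \leq s} (a \cdot e_b) f_b.
\end{equation}
If all these coefficients vanish, we are in the first case. Otherwise let $\alpha = a \cdot e_b$ be the first nonzero one. For $\eps \leq 1$, the later terms add up to at most $m |a| \eps f_b$ in absolute value, and we are in the second case.

It remains to see that every ultrafilter $\U$ tends to some $c'$. Choose $c$ such that $\U$ tends to $c$. Given $e_1,\ldots,e_{b-1}$, let $w_b(y)$ be the component of $v(y,c)$ orthogonal to these vectors. If $w_b = 0$ almost everywhere, put $s = b-1$ and complete the basis arbitrarily. This happens for $b = m+1$ at the latest. Otherwise let $e_b$ be the $\U$-limit of $w_b/|w_b|$, which exists by compactness of the unit sphere. Then, along $\U$, we have $f_b/|w_b| \to 1$ and $|w_{b+1}|/|w_b| \to 0$. Since $|f_{b+1}| \leq |w_{b+1}|$, each instance of $\theta'$ holds almost everywhere.
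\end{proof}

\begin{definition}
A term $\tau(x,y)$ is \emph{linear} for a gauge if there is a definable function $v(y,c)$, with values in some $\R^m$, such that for all $c$ and $x$ there is an $a \in \R^m$ with $\tau(x,y) = a \cdot v(y,c)$ eventually.
\end{definition}

Linearity passes to refinements. The next lemma concerns only $\mathcal R_2$, and corresponds to the step in \cite{AY} that removes a variable from the scope of $\lambda$.

\begin{lemma}
\label{lambda:lemma}
Suppose $\tau$ is linear for $\theta$. There are a refinement of $\theta$ and definable functions $f_1,\ldots,f_m$ of $y$ and its parameters such that, for all values of $x$ and the parameters, one of the following holds:
\begin{itemize}
\item eventually $\lambda(\tau) = 0$;
\item for some $b$ and some $\beta \in 2^\Z$, eventually $f_b > 0$ and $\lambda(\tau) = \beta \lambda(f_b)$.
\end{itemize}
In particular, $\lambda(\tau)$ is linear for this refinement.
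\end{lemma}

\begin{proof}
Let $v$ witness linearity. Apply Lemma~\ref{frame:lemma} to $v$, obtaining $f_1,\ldots,f_m$, and then apply it again to $v' = (v,\lambda(f_1),\ldots,\lambda(f_m))$. Fix $x$ and the parameters. By the first application, either $\tau \leq 0$ eventually, or there are $b$ and $\alpha > 0$ such that eventually $0 < \alpha f_b/2 < \tau < 2 \alpha f_b$. In the latter case,
\[
\lambda(\tau) = 2^r \lambda(\alpha) \lambda(f_b) \quad \text{for some } r \in \{-1,0,1,2\}.
\]
Which $r$ occurs is determined by the signs of the four functions $\tau - 2^r \lambda(\alpha) \lambda(f_b)$. Eventually these are fixed linear combinations of the entries of $v'$. By the second application, $r$ is therefore eventually constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gauge:prop}]
Every term is linear for some gauge, by induction on terms. Variables and constants are linear for the trivial gauge. For sums, differences, and products, pass to a common refinement, and list the entries of the two vectors together with their pairwise products. For $\lambda$, use Lemma~\ref{lambda:lemma}.

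We may assume that $\ph$ is quantifier-free. Since $D_n(\tau)$ is equivalent to $\tau = \lambda(\tau) \land D_n(\lambda(\tau))$, we may also assume that its atomic formulas have the forms $\tau > 0$, $\tau = 0$, and $D_n(\lambda(\tau))$. Taking conjunctions of gauges, it is enough to decide each of these. Lemma~\ref{frame:lemma} handles the first two.

For the third, take the gauge of Lemma~\ref{lambda:lemma}, and add parameters $u_1,\ldots,u_m$ and the conditions
\[
u_b \in \{1,2,4,\ldots,2^{n-1}\} \ \land \ \bigl(f_b > 0 \to D_n(u_b \lambda(f_b))\bigr).
\]
Every $y$ satisfies these for one of finitely many choices of the $u_b$, so the result is again a gauge. Where they hold and $f_b > 0$, the truth value of $D_n(\beta \lambda(f_b))$ depends only on $\beta$ and $u_b$.
\end{proof}

Together with Lemma~\ref{scheme:lemma}, this eliminates $\mathsf{Ram}$. We record one more consequence of first-order elimination for use in the next section.

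\begin{lemma}
\label{countable:lemma}
From a formula $\psi(x,z)$ one can compute a number $N$ such that, for every $z$, the set of $x$ satisfying $\psi$ is a countable union of semialgebraic sets described by real polynomials of degree at most $N$. Consequently, every set definable with parameters is both $F_\sigma$ and $G_\delta$.
\end{lemma}

\begin{proof}
Put $\psi$ in the quantifier-free form used above. There are countably many ways to assign values in $2^\Z \cup \{0\}$ to the subterms that begin with $\lambda$. Substituting these values turns every term into a polynomial of bounded degree, and gives each $D_n(\lambda(\tau))$ a truth value. The correctness of the assignment is expressed by conditions $\tau \leq 0$ and $u \leq \tau < 2u$. For the last claim, semialgebraic sets are $F_\sigma$, and the first claim applies also to $\lnot \psi$.
\end{proof}

\section{Eliminating a quantifier over uncountable sets}
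\label{uncountable:section}

An uncountable clique accumulates at most of its own points. We will label each such point with a gauge parameter describing how the clique approaches it. This raises the dimension but lowers the arity. To iterate the step, we need to keep track of a requirement on the manner of approach.

\begin{definition}
A \emph{system} of arity $k$ on $\R^d$ is a pair of formulas $\psi(x_1,\ldots,x_k)$ and $\rho(x,x',\eps)$, possibly with parameters, such that
\begin{enumerate}
\item $\psi$ is symmetric and implies that $x_1,\ldots,x_k$ are distinct;
\item $\rho(x,x',\delta)$ implies $0 < |x-x'| < \delta$, and implies $\rho(x,x',\eps)$ for all $\eps > \delta$.
\end{enumerate}
A \emph{weak solution} is a nonempty set $X \subseteq \R^d$ such that $\psi$ holds of all $k$-tuples of distinct points of $X$, and the set $\{x' \in X : \rho(x,x',\eps)\}$ is nonempty for all $x \in X$ and all $\eps$. A \emph{strong solution} is a nonempty $G_\delta$ set $X \subseteq \R^d$ such that $\psi$ holds on a comeager subset of $X^k$, and $\{x' \in X : \rho(x,x',\eps)\}$ is nonmeager in $X$ for all $x \in X$ and all $\eps$.
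\end{definition}

Nonempty relatively open subsets and dense $G_\delta$ subsets of a strong solution are again strong solutions. A subset of $\R^d$ is $G_\delta$ exactly when it is a Polish space. We use the following facts about a nonempty Polish space $X$, with references to \cite{Kechris}.
\begin{itemize}
\item[(a)] If $A \subseteq X^{k-1} \times X$ is comeager, then its section over $w$ is comeager in $X$ for comeager many $w \in X^{k-1}$ (Kuratowski--Ulam, 8.41).
\item[(b)] If $Y$ is Polish and $A \subseteq Y \times X$ is Borel, then the set of $w \in Y$ over which the section of $A$ is nonmeager is Borel (16.1).
\item[(c)] If $A \subseteq X \times \R^e$ is Borel and projects onto $X$, then $A$ contains the graph of a continuous function defined on a dense $G_\delta$ subset of $X$ (18.1, 21.6, and 8.38).
\item[(d)] If $X$ has no isolated points and $A \subseteq X^k$ is comeager, then $X$ contains a Cantor set whose $k$-tuples of distinct points all lie in $A$ (Mycielski, 19.1).
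\end{itemize}

For a polynomial $p$ on $\R^d$, let $Z_p$ be its zero set. Let $\psi_p$ define the interior, relative to $Z_p^k$, of the set of tuples in $Z_p^k$ satisfying $\psi$. When the degree of $p$ is bounded, $\psi_p$ is a single formula with the coefficients of $p$ as additional parameters.

\begin{lemma}
\label{open:lemma}
Let $X$ be a strong solution of $(\psi,\rho)$, and let $N$ be the bound for $\psi$ from Lemma~\ref{countable:lemma}. There are a polynomial $p$ of degree at most $2N$ and a relatively open $U \subseteq X$ such that $U \subseteq Z_p$ and $U$ is a strong solution of $(\psi_p,\rho)$.
\end{lemma}

\begin{proof}
For nonempty open $U \subseteq X$, let $I(U)$ be the space of polynomials of degree at most $N$ that vanish on $U$. Choose $U$ to maximize its dimension, so that $I(U') = I(U)$ for every nonempty open $U' \subseteq U$. Let $p$ be the sum of the squares of a basis of $I(U)$.

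Suppose a polynomial $P(x_1,\ldots,x_k)$ of degree at most $N$ vanishes on a nonempty open box $U_1 \times \cdots \times U_k \subseteq U^k$. Replacing the factors by $Z_p$ one at a time, we see that $P$ vanishes on $Z_p^k$. So each of the countably many polynomials in the description of $\psi$ either vanishes on $Z_p^k$ or is nonzero on a dense open subset of $U^k$. Comeager many tuples in $U^k$ therefore satisfy $\psi$ and are zeros of no polynomial of the second kind. Such a tuple lies in one of the semialgebraic sets that make up $\psi$, and the finitely many polynomials describing that set have constant signs on a neighborhood of the tuple in $Z_p^k$. Hence the tuple satisfies $\psi_p$.
\end{proof}

Suppose $k \geq 2$, and let $p$ range over polynomials of degree at most $2N$. Take a gauge $\theta(y,c,\eps)$ deciding $\psi_p(x_1,\ldots,x_{k-1},y)$, where all free variables other than $y$ play the role of $x$. Define a system $(\psi^*,\rho^*)$ of arity $k-1$, whose points are pairs $(x,c)$, as follows.
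\begin{itemize}
\item $\psi^*((x_1,c_1),\ldots,(x_{k-1},c_{k-1}))$ says that the $x_i$ are distinct points of $Z_p$, and that for each $i$ there is an $\eps$ such that $\psi_p(x_1,\ldots,x_{k-1},y)$ holds for all $y \in \Theta(c_i,\eps)$.
\item $\rho^*((x,c),(x',c'),\eps)$ says that $\rho(x,x',\eps)$ holds, that $x' \in \Theta(c,\eps)$, and that $|(x,c)-(x',c')| < \eps$.
\end{itemize}

\begin{lemma}
\label{down:lemma}
If $(\psi,\rho)$ has a strong solution, then so does $(\psi^*,\rho^*)$, for some $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{open:lemma}, for some $p$ there is a strong solution $X \subseteq Z_p$ of $(\psi_p,\rho)$. Let $A$ be the set of pairs $(x,c)$ with $x \in X$ such that
\[
S(x,c,\eps) = \{x' \in X : \rho(x,x',\eps)\} \cap \Theta(c,\eps)
\]
is nonmeager in $X$ for every $\eps$. It is enough to consider rational $\eps$, so $A$ is Borel by (b).

Given $x \in X$, the sets $\{x' \in X : \rho(x,x',\eps)\}$ and the comeager subsets of $X$ together have the finite intersection property. Extend them to an ultrafilter on $\R^d$, and let it tend to $c$. This ultrafilter contains every $S(x,c,\eps)$ and no meager subset of $X$, so $(x,c) \in A$. By (c), $A$ contains the graph $X^*$ of a continuous function $x \mapsto c(x)$ on a dense $G_\delta$ set $X' \subseteq X$. Being homeomorphic to $X'$, the set $X^*$ is $G_\delta$. We show that it is a strong solution.

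Given $x \in X'$ and $\eps$, choose $\delta \leq \eps$ such that $|(x,c(x)) - (x',c(x'))| < \eps$ for all $x' \in X'$ within $\delta$ of $x$. The set $S(x,c(x),\delta) \cap X'$ is nonmeager in $X'$, and each of its points $x'$ satisfies $\rho^*((x,c(x)),(x',c(x')),\eps)$.

By (a), for comeager many tuples $(x_1,\ldots,x_{k-1})$ from $X'$, the set of $y$ satisfying $\psi_p(x_1,\ldots,x_{k-1},y)$ is comeager in $X$. For such a tuple the $x_i$ are distinct, and this comeager set meets $\Theta(c(x_i),\eps)$ for every $i$ and $\eps$. Since the gauge decides $\psi_p$, the formula holds throughout $\Theta(c(x_i),\eps)$ for small $\eps$. So the corresponding points of $X^*$ satisfy $\psi^*$.
\end{proof}

\begin{lemma}
\label{up:lemma}
If $(\psi^*,\rho^*)$ has a weak solution for some $p$, then so does $(\psi,\rho)$.
\end{lemma}

\begin{proof}
Let $X^*$ be a weak solution. It is infinite, so each of its points occurs in a tuple satisfying $\psi^*$ and has its first component in $Z_p$. Call a finite $F \subseteq X^*$ \emph{good} if the first components of its points are distinct and any $k$ of them satisfy $\psi_p$. Singletons are good.

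Let $F$ be good, let $(x,c) \in F$, and let $(x',c') \in X^*$ satisfy $\rho^*((x,c),(x',c'),\delta)$. We claim that $F \cup \{(x',c')\}$ is good if $\delta$ is small enough in terms of $F$. Since $0 < |x-x'| < \delta$, the component $x'$ is new. A $k$-tuple containing $x'$ but not $x$ is close to the tuple with $x$ in place of $x'$, and satisfies $\psi_p$ because $\psi_p$ is open in $Z_p^k$. A $k$-tuple containing both consists of $x'$ and the first components of $k-1$ points of $F$, one of which is $(x,c)$. These points satisfy $\psi^*$, and $x' \in \Theta(c,\delta)$, so again $\psi_p$ holds. Only finitely many conditions on $\delta$ are involved, which proves the claim.

Start with a singleton and apply the claim repeatedly, arranging that every point introduced is used as $(x,c)$ with arbitrarily small $\delta$. The first components of the resulting points form a weak solution of $(\psi,\rho)$.
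\end{proof}

In arity one, a dimension count ends the process.

\begin{lemma}
\label{base:lemma}
From a system of arity one, one can compute a first-order condition on its parameters that follows from the existence of a strong solution and implies the existence of a weak solution.
\end{lemma}

\begin{proof}
Let the system be $(\psi^0,\rho)$, on $\R^d$. Given $\psi^j$, let $N_j$ be its bound from Lemma~\ref{countable:lemma}. Introduce parameters for a polynomial $p_j$ of degree at most $2N_j$ and an open ball $B_j$, put $W_j = Z_{p_j} \cap B_j$, and let $\psi^{j+1}(x)$ be
\[
x \in W_j \land \forall \eps \, \exists x' \in W_j \ \rho(x,x',\eps).
\]
The condition says that the new parameters can be chosen so that, for $j = 0,\ldots,d+1$, the set $W_j$ is nonempty and $\psi^j$ holds throughout it.

Suppose $(\psi^j,\rho)$ has a strong solution. Lemma~\ref{open:lemma} gives $p_j$, $U$, and a ball $B_j$ meeting $U$ such that $\psi^j$ holds throughout $W_j$. The set $U \cap B_j$ is a strong solution contained in $W_j$. All its points therefore satisfy $\psi^{j+1}$, and it is a strong solution of $(\psi^{j+1},\rho)$. The condition follows by induction.

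Conversely, suppose the condition holds. Then $W_0 \supseteq \cdots \supseteq W_{d+1}$ are nonempty semialgebraic sets, so $\dim W_{j+1} = \dim W_j$ for some $j$. The points of $W_{j+1}$ that are not interior to it, relative to $W_j$, lie in $\overline{C} \setminus C$, where $C = W_j \setminus W_{j+1}$. This set is empty or has dimension less than that of $C$ \cite[Proposition 2.8.13]{BCR}. Hence the relative interior $W$ of $W_{j+1}$ in $W_j$ is nonempty. Each $x \in W$ satisfies $\psi^0$ and $\psi^{j+1}$, and for small $\eps$ the point $x'$ provided by $\psi^{j+1}$ lies in $W$. So $W$ is a weak solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Only $\Unc x_1 \ldots x_k \, \ph$ remains to be treated. Let $\psi$ say that the $x_i$ are distinct and that $\ph$ holds of all their permutations, and let $\rho$ be $0 < |x-x'| < \eps$.

An uncountable witness yields a weak solution, by deleting the countably many points that have a countable relative neighborhood. If $X$ is a weak solution, its closure $\overline X$ has no isolated points, and $\psi$ holds on a dense subset of $\overline X^k$. The set defined by $\psi$ is $G_\delta$ by Lemma~\ref{countable:lemma}, so $\overline X$ is a strong solution. By (d), a strong solution contains an uncountable witness. Thus, for this system, the existence of either kind of solution is equivalent to $\Unc x_1 \ldots x_k \, \ph$.

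Lower the arity $k-1$ times, form the condition of Lemma~\ref{base:lemma}, and quantify existentially over the coefficients of the polynomials introduced along the way. By Lemma~\ref{down:lemma}, the resulting formula follows from the existence of a strong solution of $(\psi,\rho)$. By Lemma~\ref{up:lemma}, it implies the existence of a weak one. It is therefore the required first-order equivalent.
\end{proof}

For example, given a definable family of binary relations, one can compute the set of parameters for which the relation is a well-founded partial order, a well-quasi-order, or a partial order with no uncountable antichain. Since (d) produces a Cantor set, the meaning of $\mathsf{Unc}$ is unchanged if the witness is required to have the cardinality of the continuum.

\section{Complexity analysis}
\label{complexity:section}

We now restrict attention to Ramsey quantifiers of fixed arity $k$ over $\mathcal R$; implicit constants may depend on $k$. We claim no comparable bounds for $\mathcal R_2$ or for $\mathsf{Unc}$. The \emph{size} of a formula is its length when polynomials are written as sums of monomials, with integer coefficients in binary and exponents in unary.

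The benchmark is ordinary elimination. A prenex formula of size $S$, with $n \geq 2$ variables and a bounded number of quantifier blocks, can be made quantifier-free in time $S^{n^{O(1)}}$. The same bound holds for the degrees and coefficient lengths in the output, and for the time needed to list the sign patterns realized by the polynomials of the formula \cite[Chapters 13 and 14]{BPR}. With unrestricted alternation, doubly exponential growth is unavoidable \cite{DH}.

The gauge of Lemma~\ref{frame:lemma} has too many parameters to give a bound of this form, since their number grows with the number of monomials. We first replace it by one that evaluates the polynomials at a few test points.

\begin{lemma}
\label{test:lemma}
Let $\Sigma$ be a semialgebraic set of unit vectors in a Euclidean space, with $\dim \Sigma \leq d$. Let $L$ be a set of linear forms such that, given finitely many nonzero vectors, some member of $L$ vanishes at none of them. Then there are $\ell_1,\ldots,\ell_{d+1} \in L$ such that $\max_i |\ell_i|$ is bounded away from zero on $\Sigma$.
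\end{lemma}

\begin{proof}
The real Zariski closure of $\Sigma$ has dimension at most $d$ and lies in the unit sphere. Choose $\ell_1$ to be nonzero at some point of each of its irreducible components. Intersecting with the kernel of $\ell_1$ lowers the dimension, and after $d+1$ such steps nothing is left. The claim follows because the Zariski closure is compact.
\end{proof}

\begin{lemma}
\label{short:lemma}
Let $\ph(x,y)$ be quantifier-free, of size $S$, in $n \geq 2$ variables. In time $S^{n^{O(1)}}$ one can compute a quantifier-free gauge with $O(n^2)$ parameters that almost decides $\ph$.
\end{lemma}

\begin{proof}
Let $\ph$ be a Boolean combination of sign conditions on $P_1,\ldots,P_q$, and let $y$ range over $\R^d$. The parameter $c$ consists of values $\xi_0,\ldots,\xi_{d+1}$ for $x$, a value $y^*$ for $y$, and reals $t_i, \gamma_i$ for $1 \leq i \leq d+1$. The gauge says that $P_j(\xi_i,y)$ and $P_j(\xi_i,y^*)$ have the same sign for all $i$ and $j$, and that
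\begin{equation}
\label{test:eq}
\Bigl| \sum_{j \,:\, P_j(\xi_0,y) \neq 0} t_i^{\,j} \, \frac{P_j(\xi_i,y)}{P_j(\xi_0,y)} - \gamma_i \Bigr| < \eps \qquad (1 \leq i \leq d+1).
\end{equation}
To write this without division, take a disjunction over the realizable sign patterns of the $P_j(\xi_0,y)$ and clear denominators. The resulting polynomials have degree $O(S^2)$ in $O(n^2)$ variables, which gives the time bound.

Let $\U$ and $\V$ be ultrafilters on the spaces of $y$ and $x$. Let $E$ be the space of real polynomials in $x$ of degree at most $S$, modulo those that vanish $\V$-almost everywhere, and give it a Euclidean norm. Let $Z \in \V$ be the common zero set of the latter polynomials. Elements of $E$ can be evaluated at points of $Z$, and a nonzero element is nonzero $\V$-almost everywhere.

Let $g_j(y) \in E$ be the class of $P_j(\cdot,y)$, and let $J$ be the set of $j$ such that $g_j(y) \neq 0$ for $\U$-almost all $y$. For $j \in J$, the vector $g_j/|g_j|$ has a nonzero $\U$-limit. Choose $\xi_0 \in Z$ at which none of these limits vanishes. Then $g_j(y)/P_j(\xi_0,y)$ is defined almost everywhere and has a nonzero $\U$-limit $Q_j$. Define $G(y), H(y) \in E^q$, wherever the denominators are nonzero, by
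\[
\begin{aligned}
G_j(y) &= g_j(y)/P_j(\xi_0,y) - Q_j, & H_j(y) &= 0 && (j \in J),\\
G_j(y) &= 0, & H_j(y) &= g_j(y) && (j \notin J).
\end{aligned}
\]
The directions of the nonzero values of $G$ and $H$ form a semialgebraic set of dimension at most $d$. The forms $u \mapsto \sum_j t^j u_j(\xi)$, with $\xi \in Z$ and $t \in \R$, satisfy the hypothesis of Lemma~\ref{test:lemma}: choose $\xi$ first, and then $t$ outside a finite set. We obtain forms $\ell_1,\ldots,\ell_{d+1}$, given by pairs $(\xi_i,t_i)$, and a constant $C$ such that $|u| \leq C \max_i |\ell_i(u)|$ whenever $u$ is a value of $G$ or $H$.

Put $\gamma_i = \sum_{j \in J} t_i^{\,j} Q_j(\xi_i)$. Let $y^*$ realize the signs that the $P_j(\xi_i,y)$ have for $\U$-almost all $y$. For any $y$ with these signs, the sum in (\ref{test:eq}) is over $J$, and (\ref{test:eq}) says $|\ell_i(G(y))| < \eps$. Since $G \to 0$ along $\U$, it follows that $\U$ tends to $c$.

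Every $y \in \Theta(c,\eps)$ satisfies $|G(y)| \leq C\eps$. It also satisfies $\ell_i(H(y)) = 0$ for all $i$, so $H(y) = 0$. Now $\V$-almost every $x$ lies in $Z$ and has $Q_j(x) \neq 0$ for all $j \in J$. For such an $x$, small $\eps$, and $y \in \Theta(c,\eps)$, the value $P_j(x,y)$ has the sign of $Q_j(x) P_j(\xi_0,y^*)$ if $j \in J$, and is zero otherwise. Thus $c$ settles $\ph(x,\cdot)$.
\end{proof}

For sentences, we can also remove the universal quantifier in (\ref{main:eq}). The proof uses dominant terms once more, to show that $r$ parameters can account for at most $r$ widely separated orders of magnitude.

\begin{lemma}
\label{scale:lemma}
Let $\chi(c,y,t)$ be quantifier-free, and suppose that $\exists y \, \chi(c,y,t)$ implies $\exists y \, \chi(c,y,t')$ whenever $0 < t' < t$. Then one can compute, in polynomial time, an existential sentence equivalent to $\exists c \, \forall t > 0 \, \exists y \, \chi$.
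\end{lemma}

\begin{proof}
Call the given sentence $\sigma$, let $S$ be its size, and let $r$ be the length of $c$. By the usual introduction of auxiliary variables, which we absorb into $y$, we may assume that $\chi$ is a single equation $F(c,y,t) = 0$. The formula $\exists y \, (F = 0 \land |y|^2 \leq u)$ has a quantifier-free equivalent whose degrees are less than an explicit power of two $N = 2^{S^{O(1)}}$. Let $\Phi(t_0,\ldots,t_r)$ be
\[
\exists c, y_0, \ldots, y_r \, \Bigl( |c|^2 \leq t_0 \land \bigwedge_{i=0}^r \bigl(F(c,y_i,t_i) = 0 \land |y_i|^2 \leq t_i^N\bigr) \Bigr).
\]
By repeated squaring, this can be written as an existential formula of polynomial size. Take a real closed field $K \supseteq \R$ with elements $T_0,\ldots,T_r$ such that $T_0$ exceeds every real and $T_{i+1}$ exceeds every power of $T_i$. We claim that $\sigma$ holds if and only if $\Phi(T_0,\ldots,T_r)$ holds in $K$.

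Suppose a real tuple $c$ witnesses $\sigma$, and let $\mu(t)$ be the least value of $|y|^2$ with $F(c,y,t) = 0$. For large $t$, the number $\mu(t)$ is a root of $P(t,\cdot)$, where $P$ is one of finitely many nonzero real polynomials of degree less than $N$. Cauchy's bound on roots gives $\mu(t) = O(t^{N-1})$, so $\mu(t) \leq t^N$ for all large $t$. This transfers to $K$ and gives $\Phi(T_0,\ldots,T_r)$.

Conversely, let $c,y_0,\ldots,y_r$ be witnesses in $K$. Call $i$ \emph{occupied} if some $a_i \in \R(c)$ satisfies $T_i^{1/h} \leq |a_i| \leq T_i^h$ for a positive integer $h$. If every $i$ were occupied, the ratio of any two distinct monomials in $a_0,\ldots,a_r$ would be infinite or infinitesimal. Every nonzero real polynomial in these elements would then have a dominant term, so they would be algebraically independent over $\R$. But $\R(c)$ has transcendence degree at most $r$. Hence some $i$ is unoccupied.

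Let $O$ be the ring of elements of $K$ bounded in absolute value by a power of this $T_i$. It is a convex valuation ring containing $\R$, $T_i$, and the entries of $c$ and $y_i$. Its residue field $\bar K$ is a real closed extension of $\R$, the residue map preserves weak inequalities, and $F(\bar c,\bar y_i,\bar T_i) = 0$. Every element of $\R(\bar c)$ is the residue of some $a \in \R(c) \cap O$, and $|a| < T_i^{1/2}$ because $i$ is unoccupied. So $\bar T_i$ exceeds every element of $\R(\bar c)$, and hence every element of its real closure $K_0$ in $\bar K$. By the hypothesis on $\chi$, the formula $\exists y \, F(\bar c,y,t) = 0$ holds in $\bar K$ for all positive $t \in K_0$. By Tarski's theorem it holds in $K_0$ as well. Thus $\sigma$ is true in $K_0$, and so in $\R$. This proves the claim.

Finally, $\Phi$ has a quantifier-free equivalent whose polynomials have degrees less than $M$ and integer coefficients less than $2^M$ in absolute value, for an explicit power of two $M = 2^{S^{O(1)}}$. The substitution $t_i = t^{M^i}$ keeps their monomials distinct, and orders them by degree just as they are ordered by magnitude at $(T_0,\ldots,T_r)$. By Cauchy's bound, at $t = 2^{2M}$ each nonzero polynomial has the sign of its leading coefficient. So $\Phi$ has the same truth value at this real point as at $(T_0,\ldots,T_r)$. The point is defined by $O((r+1) \log M)$ squarings, which yields the required sentence.
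\end{proof}

\begin{theorem}
\label{time:thm}
Fix $k$. If $\ph$ is a quantifier-free formula of $\mathcal R$ of size $S$ in $n \geq 2$ variables, then a quantifier-free equivalent of $\Ram x_1 \ldots x_k \, \ph$ can be computed in time $S^{n^{O(1)}}$.
\end{theorem}

\begin{proof}
Follow the construction preceding Lemma~\ref{scheme:lemma}, using the gauges of Lemma~\ref{short:lemma} and making each $\ph_{j-1}$ quantifier-free before going on. Then eliminate the three blocks of quantifiers in (\ref{main:eq}). There are boundedly many steps. Each involves $n^{O(1)}$ variables and raises the size to a power $n^{O(1)}$.
\end{proof}

\begin{corollary}
Fix $k$. A formula of length $n$ consisting of a Ramsey quantifier of arity $k$ applied to an existential formula of $\mathcal R$ can be made quantifier-free in time $2^{n^{O(1)}}$. For arbitrary nestings of first-order quantifiers and Ramsey quantifiers of arity at most $k$, time $2^{2^{O(n \log n)}}$ suffices.
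\end{corollary}

\begin{proof}
Expanding terms gives a formula of size $2^{n^{O(1)}}$, and each elimination raises the size to a power $n^{O(1)}$. The first claim takes two eliminations, and the second at most $n$.
\end{proof}

Recall that $\exists\R$ is the class of problems that reduce in polynomial time to the existential theory of $\mathcal R$.

\begin{theorem}
\label{er:thm}
For each fixed $k$, deciding sentences $\Ram x_1 \ldots x_k \, \ph$, with $\ph$ a quantifier-free formula of $\mathcal R$ and with the dimension part of the input, is $\exists\R$-complete.
\end{theorem}

\begin{proof}
For hardness, $\exists y \, \chi(y)$ holds if and only if there are infinitely many points $(y,u)$ satisfying $\chi(y)$.

For membership, write each monomial of $\ph_k$ as a product of $k$ monomials, one in each $x_j$, and let $v(y)$ list all the factors so obtained. Every polynomial in $\ph_k$ is then multilinear in $v(x_1),\ldots,v(x_k)$. Let each $\theta_j$ be the gauge that Lemma~\ref{frame:lemma} produces from $v$ and the trivial gauge.

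Suppose $\ph_j$ is quantifier-free, with polynomials multilinear in $v(x_1),\ldots,v(x_j)$, and write each of them as $a \cdot v(x_j)$. Suppose also that all the sets $\Theta_j(c_j,\eps)$ are nonempty. By (\ref{expansion:eq}), $\ph_{j-1}$ is then equivalent to the result of replacing the sign of each $a \cdot v(x_j)$ by the sign of the first nonzero number among $a \cdot e_1,\ldots,a \cdot e_s$, or by zero if there is none. The proof of Lemma~\ref{scheme:lemma} only involves values of $c_j$ for which those sets are nonempty, so we may take this as the definition of $\ph_{j-1}$. It is quantifier-free, its polynomials are multilinear in $v(x_1),\ldots,v(x_{j-1})$, and it is only polynomially larger than $\ph_j$.

After $k$ rounds we obtain (\ref{main:eq}) in polynomial time, with $\ph_0$ quantifier-free. Moving $\ph_0$ inside the quantifiers and putting $t = 1/\eps$ gives a sentence to which Lemma~\ref{scale:lemma} applies.
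\end{proof}

We do not know whether Theorem~\ref{er:thm} extends to existential $\ph$.

\end{document}
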